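\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cx}{\operatorname{cx}_F}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
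\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The Frobenius complexity of toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Frobenius complexity of every normal toric ring has a limit as $p\to\infty$, and we compute it. The limit is a nonnegative integer or $-\infty$. We determine exactly when it equals the anticanonical spread minus one, which settles a question of Page. Equality holds for a class of rings containing all non-Gorenstein Hibi rings, and it fails in general.
\end{abstract}

\section{Introduction}

The Cartier algebra $\cC(R)$ of a ring of characteristic $p>0$ collects the $p^{-e}$-linear maps on $R$ for all $e$. It is often not finitely generated over $R$ \cite{Kat,KSSZ}, and the Frobenius complexity $\cx(R)$ of Enescu and Yao \cite{EY16} is the growth exponent of the number of generators it needs in degree $e$. This exponent depends on $p$ and can be irrational. For non-Gorenstein Segre products of two polynomial rings it tends to an integer as $p\to\infty$, and Enescu and Yao asked when such a limit exists \cite{EY18}.

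Page \cite{Page} computed the limit for non-Gorenstein anticanonical level Hibi rings. It equals $\spr(R)-1$, where $\spr(R)$ is the anticanonical symbolic spread. She asked whether
\begin{equation}\label{pageformula}
\lim_{p\to\infty}\cx(R)=\spr(R)-1
\end{equation}
holds for all Hibi rings, and more generally for all toric rings \cite[Question 5.1]{Page}. Miyazaki \cite{Miy} proved \eqref{pageformula} for all non-Gorenstein Hibi rings. For general toric rings, as far as we know, even the existence of the limit was open.

We compute the limit for every normal toric ring. Let $M$ be a lattice, let $C\subset M_\bbR$ be a pointed rational polyhedral cone of full dimension, and let $v_1,\dots,v_r$ be the primitive linear forms defining its facets. The anticanonical polyhedron is
\[
Q=\{u\in M_\bbR : v_i(u)\ge -1 \text{ for all } i\}.
\]
For a bounded face $\Delta$ of $Q$, translate $Q$ by all lattice vectors parallel to $\Delta$. These translates lie in the tangent cone of $Q$ along $\Delta$. Let $Y_\Delta$ be the set of points of the affine span of $\Delta$ near which they fail to fill that cone (Definition \ref{gapset}). We put $\dim\varnothing=-\infty$.

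\begin{mainthm}[Theorem \ref{main}]
If $R=\bbF_p[C\cap M]$, then
\[
\lim_{p\to\infty}\cx(R)=\ell:=\max\{\dim Y_\Delta : \Delta\text{ is a bounded face of }Q\}.
\]
If $\ell=-\infty$, then $\cC(R)$ is finitely generated for all large $p$. Otherwise $\ell-O(1/\log p)\le\cx(R)\le\ell$ for all large $p$.
\end{mainthm}

This gives a complete answer to Page's question.
\begin{itemize}
\item Formula \eqref{pageformula} holds if and only if $Q$ has a bounded face of largest dimension whose lattice translates do not cover its affine span (Corollary \ref{criterion}).
\item It holds if $R$ is not $\bbQ$-Gorenstein and $\conv(0,v_1,\dots,v_r)$ has no lattice points besides its vertices (Theorem \ref{terminal}). The lattice point condition is satisfied by the Ehrhart ring of every compressed polytope. As a special case we recover the theorems of Page and Miyazaki.
\item It fails in general. There are standard graded isolated toric singularities of arbitrarily large spread whose Cartier algebra is generated in degree one in every characteristic. Moreover, any integers $1\le a<b$ occur as the two sides of \eqref{pageformula} (Examples \ref{segver} and \ref{allvalues}).
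\end{itemize}
We also prove a result in each fixed characteristic: the complexity sequence of a normal toric ring has a rational generating function, and $p^{\cx(R)}$ is the spectral radius of an explicit integer matrix (Theorem \ref{matrix}). The question of rationality was raised by \`Alvarez Montaner \cite{AM}, who proved it for Segre products; see also \cite{EYtwist}.

For the upper bound we extend the carry matrices of Enescu and Yao \cite{EY16,EY18}, letting the carries take values in the divisor class group. For the lower bound we build generators one base $p$ digit at a time, as Page did. The two bounds meet because of Proposition \ref{key}, which removes a congruence obstruction that could otherwise make the answer depend on the residue class of $p$.

\section{Background}
\subsection{Frobenius complexity}

Let $(S,\fm)$ be a complete, normal, $F$-finite local ring of characteristic $p$ with canonical module $\omega$. The Cartier algebra $\cC(S)=\bigoplus_{e\ge0}\Hom_S(F^e_*S,S)$ is the opposite ring of the ring of Frobenius operators on the injective hull of $S/\fm$. We use the following description of the latter.

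\begin{theorem}[{\cite[Theorem 3.3]{KSSZ}}]\label{kssz}
The ring of Frobenius operators on the injective hull of $S/\fm$ is isomorphic to the graded ring $T=\bigoplus_{e\ge0}T_e$, where $T_e=\omega^{(1-p^e)}$ and $a*b=ab^{p^j}$ for $a\in T_j$.
\end{theorem}

\begin{definition}[\cite{EY16}]
For $e\ge1$, let $c_e$ be the minimal number of generators of the $S$-module $T_e/\sum_{0<j<e}T_j*T_{e-j}$. The sequence $(c_e)$ is the \textbf{complexity sequence}, and the \textbf{Frobenius complexity} is
\[
\cx(S)=\limsup_{e\to\infty}\frac{\log_p c_e}{e}.
\]
It equals $-\infty$ exactly when $\cC(S)$ is finitely generated over $S$.
\end{definition}

\begin{definition}[\cite{Page}]
If $\bigoplus_{n\ge0}\omega^{(-n)}$ is finitely generated, the \textbf{anticanonical symbolic spread} $\spr(S)$ is the Krull dimension of $\bigoplus_{n\ge0}\omega^{(-n)}/\fm\omega^{(-n)}$.
\end{definition}

\subsection{Toric rings}

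Fix $M\ne0$, $C$ and $v_1,\dots,v_r$ as in the introduction, so that $C=\{u: v_i(u)\ge0\text{ for all }i\}$. Fix also an interior point $u_0$ of $C$. Let $R=\bbF_p[C\cap M]$, and let $\fm$ be its monomial maximal ideal. The Cartier algebra and the invariants above are always taken for the completion of $R$ at $\fm$. Any other $F$-finite field of characteristic $p$ gives the same invariants.

Write $v=(v_1,\dots,v_r):M_\bbR\to\bbR^r$, which is injective, and put
\[
s(u)=v(u)+\one,\qquad \one=(1,\dots,1),\qquad\text{so that}\qquad Q=\{u: s(u)\ge0\}.
\]
Inequalities between vectors, strict or not, are meant in every coordinate. For $J\subset\{1,\dots,r\}$, a subscript $J$ selects the coordinates in $J$, and we identify $\bbR^J$ with the vectors in $\bbR^r$ supported on $J$.

For $n\ge1$, the module $\omega^{(-n)}$ is spanned by the monomials with exponents in $nQ\cap M$. The ring $R$ is $\bbQ$-Gorenstein if and only if $s(u)=0$ for some $u\in M_\bbR$. See \cite[Chapters 4 and 6]{BG} for these facts.

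\begin{definition}
A point $u\in(p^e-1)Q\cap M$ is \textbf{minimal} if $u-n\notin(p^e-1)Q$ for all nonzero $n\in C\cap M$. It \textbf{splits at} $j$, where $0<j<e$, if
\[
u=b+p^ja\quad\text{with}\quad b\in(p^j-1)Q\cap M,\quad a\in(p^{e-j}-1)Q\cap M.
\]
It is a \textbf{new generator} of degree $e$ if it is minimal and does not split at any $j$.
\end{definition}

If $u$ splits at $j$, so does $u+n$ for every $n\in C\cap M$. The new generators therefore give a monomial basis of $T_e/(\fm T_e+\sum_j T_j*T_{e-j})$, and $c_e$ is their number.

For a nonempty face $\Delta$ of $Q$, let $I=I_\Delta$ be the set of $i$ such that $s_i$ vanishes on $\Delta$, and let $J=J_\Delta$ be its complement. Put
\[
A_\Delta=\{s_I=0\},\qquad L_\Delta=\{v_I=0\},\qquad M_\Delta=M\cap L_\Delta,\qquad Q_\Delta=\{s_I\ge0\}.
\]
Thus $A_\Delta$ is the affine span of $\Delta$, and $Q_\Delta$ is the tangent cone of $Q$ along $\Delta$. The face $\Delta$ is bounded if and only if $C\cap L_\Delta=0$.

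The next fact is standard; compare \cite{Biv} for monomial ideals and \cite{Miy} for Hibi rings.

\begin{proposition}\label{spread}
The largest dimension of a bounded face of $Q$ is $\spr(R)-1$. It is positive if $R$ is not $\bbQ$-Gorenstein.
\end{proposition}
\begin{proof}
The algebra $\bigoplus_n\omega^{(-n)}$ is the toric ring of the cone $\{(u,n): n\ge0,\ v(u)\ge-n\one\}$. Its monomial primes containing $\fm$ correspond to the faces that meet $C\times\{0\}$ only at the origin. The nonzero such faces are the cones over the bounded faces of $Q\times\{1\}$. This gives the first claim.

If $Q$ has no bounded edge, it has a single vertex $z$, and $Q=z+C$. Then $Q$ has $r$ facets, all containing $z$. They must be given by the $r$ equations $s_i=0$, so $s(z)=0$.
\end{proof}

\begin{definition}\label{gapset}
A bounded face $\Delta$ is \textbf{covering} if $\Delta+M_\Delta=A_\Delta$. The \textbf{gap set} of a bounded face $\Delta$ is
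\[
Y_\Delta=A_\Delta\cap\overline{Q_\Delta\setminus(Q+M_\Delta)}.
\]
We write $\dim Y_\Delta$ for the largest dimension of a polytope contained in $Y_\Delta$, and $\ell$ for the maximum of $\dim Y_\Delta$ over the bounded faces.
\end{definition}

Gap sets can be described by linear inequalities. For a bounded face $\Delta$ and $t\in\bbZ^J$, put
\[
U_t=\{z\in A_\Delta: v_J(z)\le t\},\qquad V_t=\{y\in Q_\Delta: v_J(y)<t\}.
\]
The set $U_t$ is bounded because $C\cap L_\Delta=0$.

\begin{definition}
The pair $(\Delta,t)$ is a \textbf{gap} if $U_t$ and $V_t$ are nonempty and
\begin{equation}\label{nolattice}
\text{there is no } m\in M_\Delta \text{ with } v_J(m)\le t.
\end{equation}
The \textbf{dimension} of the gap is $\dim U_t$.
\end{definition}

\begin{lemma}\label{gaps}
Let $\Delta$ be a bounded face.
\begin{enumerate}
\item If $(\Delta,t)$ is a gap, then $V_t$ is disjoint from $Q+M_\Delta$.
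\item $Y_\Delta$ is the union of the polytopes $U_t$ over the gaps $(\Delta,t)$. In particular, $\ell$ is the largest dimension of a gap.
\item If $\Delta$ is not covering, there is a gap $(\Delta,t)$ such that $V_t$ meets $A_\Delta$, and $\dim Y_\Delta=\dim U_t=\dim\Delta$. If $\Delta$ is covering, then $\dim Y_\Delta<\dim\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $y\in V_t$, $m\in M_\Delta$ and $y-m\in Q$. Then $v_J(m)\le v_J(y)+\one<t+\one$. By integrality $v_J(m)\le t$, contradicting \eqref{nolattice}. In the same way, $U_t$ is disjoint from $\relint\Delta+M_\Delta$.

(2) If $(\Delta,t)$ is a gap, $z\in U_t$ and $y\in V_t$, then the segment $(z,y]$ lies in $V_t$. So $z\in Y_\Delta$ by (1).

Conversely, let $y\in Q_\Delta\setminus(Q+M_\Delta)$ and put $t=\lfloor s_J(y)\rfloor$. Then $y\in V_t$. Also \eqref{nolattice} holds, since $v_J(m)\le t$ would give $y-m\in Q$. Any $z\in Y_\Delta$ is the limit of a sequence of such points $y$, and after passing to a subsequence $t$ is constant. Then $z\in U_t$ and $(\Delta,t)$ is a gap. The last assertion follows because the union is countable.

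(3) If $\Delta$ is not covering, apply the previous paragraph to a point $y\in A_\Delta\setminus(\Delta+M_\Delta)$. The resulting $U_t$ contains a neighborhood of $y$ in $A_\Delta$. If $\Delta$ is covering, then every $U_t$ in (2) lies in $\partial\Delta+M_\Delta$, by the proof of (1).
\end{proof}

\begin{example}
The Segre product of polynomial rings in three and two variables has $M=\{u\in\bbZ^5: u_1+u_2+u_3=u_4+u_5\}$ and $v_i(u)=u_i$. The only maximal bounded face of $Q$ is the triangle $s_4=s_5=0$, $s_1+s_2+s_3=1$. Its lattice translates cover half of its plane, so $\ell=2$. This agrees with the value $\cx(R)=\log_p\binom{p+1}{2}$ found in \cite{EY16}.
\end{example}

\section{\texorpdfstring{Structure of $\cC(R)$}{Structure of the Cartier algebra}}

In this section $p$ is any prime. We encode the new generators as walks in a finite directed graph.

Let $G=\bbZ^r/v(M)$ be the divisor class group and $G_\bbR=\bbR^r/v(M_\bbR)$. We write $[\xi]$ for the class of a vector in either group, and put $\kappa=[\one]$. The map $s$ identifies $M_\bbR$ with the real vectors of class $\kappa$ in $G_\bbR$. Put
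\[
\cE_e=\{\xi\in\bbN^r:[\xi]=(p^e-1)\kappa\text{ in }G\}.
\]
For $e\ge1$, the map $u\mapsto v(u)+(p^e-1)\one$ identifies $(p^e-1)Q\cap M$ with $\cE_e$. In these coordinates, $\xi$ is minimal if there is no nonzero $\eta\in\cE_0$ with $\eta\le\xi$, and $\xi$ splits at $j$ if $\xi\in\cE_j+p^j\cE_{e-j}$.

Let $\Gamma$ be the set of $\gamma\in G$ whose image in $G_\bbR$ equals $[\alpha]$ for some $\alpha\in(0,1]^r$. This set is finite and independent of $p$. Up to sign conventions, it consists of the conic classes of \cite{BGdiv}. For $\xi\in\cE_e$ and $0\le j\le e$, put
\[
\xi^{(j)}=\lfloor\xi/p^j\rfloor,\qquad \gamma_j=p^{e-j}\kappa-[\xi^{(j)}].
\]
For $j<e$, let $d_j=\xi^{(j)}-p\xi^{(j+1)}\in\{0,\dots,p-1\}^r$ be the $j$th vector of digits.

\begin{lemma}\label{carry}
We have $\gamma_0=\kappa$, $\gamma_j\in\Gamma$ and $\gamma_j=p\gamma_{j+1}-[d_j]$. For $0<j<e$, the vector $\xi$ splits at $j$ if and only if some $\eta\in\bbN^r$ with $\eta\le\xi^{(j)}$ has class $\kappa-\gamma_j$.
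\end{lemma}
\begin{proof}
The two identities follow from the definitions. We also have
\[
p^j\gamma_j=[\one+\xi-p^j\xi^{(j)}],
\]
and the entries of this vector lie between $1$ and $p^j$. Hence $\gamma_j\in\Gamma$.

If $\xi''\in\cE_{e-j}$, then $\xi-p^j\xi''$ has class $(p^j-1)\kappa$. It lies in $\cE_j$ exactly when $\xi''\le\xi^{(j)}$. Now put $\eta=\xi^{(j)}-\xi''$.
\end{proof}

Consider the sets $\cE_0\setminus\{0\}$ and $\{\eta\in\bbN^r:[\eta]=\kappa-\gamma\}$ for $\gamma\in\Gamma$. By Dickson's lemma, each has finitely many minimal elements for the coordinatewise order. Let $B\ge1$ be an integer bounding all entries of these elements. A vector $\zeta\in\bbN^r$ dominates a member of one of the sets if and only if its coordinatewise truncation $\min(\zeta,B)$ does.

\begin{definition}
A \textbf{state} is a pair $(\gamma,b)\in\Gamma\times\{0,\dots,B\}^r$. For $d\in\{0,\dots,p-1\}^r$, we draw an edge with label $d$ from the state $(\gamma',b')$ to the state $(\gamma,b)$ if
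\[
\gamma=p\gamma'-[d]\qquad\text{and}\qquad b=\min(pb'+d,B).
\]
A state $(\gamma,b)$ is
\begin{itemize}
\item \textbf{initial} if $[b]=\kappa-\gamma$;
\item \textbf{final} if $\gamma=\kappa$ and $b$ dominates no nonzero element of $\cE_0$;
\item \textbf{blocked} if $b$ dominates no $\eta\in\bbN^r$ of class $\kappa-\gamma$.
\end{itemize}
A walk $\sigma_e\to\dots\to\sigma_0$ is \textbf{accepted} if $\sigma_e$ is initial, $\sigma_0$ is final, and the inner states $\sigma_j$, $0<j<e$, are blocked. Let $\cG_p$ be the multigraph induced on the states that occur as inner states of accepted walks.
\end{definition}

\begin{theorem}\label{matrix}
The number of accepted walks of length $e$ is $c_e$. The series $\sum_{e\ge1}c_eX^e$ is a rational function, and
\[
\cx(R)=\log_p\rho,
\]
where $\rho$ is the spectral radius of the adjacency matrix of $\cG_p$ (with $\rho=0$ if $\cG_p$ is empty).
\end{theorem}
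\begin{proof}
Let $\xi\in\cE_e$ be a new generator. By Lemma \ref{carry}, the states $\sigma_j=(\gamma_j,\min(\xi^{(j)},B))$ and the labels $d_j$ form a walk whose inner states are blocked and whose last state is final. Since $\xi^{(e)}\le\xi$ and $\xi$ is minimal, $\xi^{(e)}$ is minimal among the vectors in $\bbN^r$ of class $\kappa-\gamma_e$. Its entries are therefore at most $B$, and $\sigma_e$ is initial.

Conversely, given an accepted walk starting at $(\gamma,b)$ with labels $d_{e-1},\dots,d_0$, put $\xi=p^eb+\sum_jp^jd_j$. Descending induction gives $\sigma_j=(p^{e-j}\kappa-[\xi^{(j)}],\min(\xi^{(j)},B))$. Since $\sigma_0$ is final, $\xi$ is a minimal element of $\cE_e$. It does not split, by Lemma \ref{carry}. The two constructions are inverse to each other.

If $N$ is the adjacency matrix, it follows that $c_e=x^{\mathsf T}N^{e-2}y$ for $e\ge2$, where $x$ counts edges from initial states and $y$ counts edges to final states. This gives rationality and $\limsup c_e^{1/e}\le\rho$. If $\rho>0$, the Perron--Frobenius theorem gives a vertex $\sigma$ with $\limsup_n ((N^n)_{\sigma\sigma})^{1/n}=\rho$. Inserting closed walks at $\sigma$ into a fixed accepted walk gives the reverse inequality.
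\end{proof}

\section{Frobenius complexity for toric rings}

We now prove the Main Theorem. Proposition \ref{upper} gives the upper bound by attaching a gap to each strongly connected component of $\cG_p$ that contains an edge. Proposition \ref{lower} gives the lower bound by producing new generators from a suitable gap, and Proposition \ref{key} supplies that gap.

For $J\subset\{1,\dots,r\}$, let $H_J\subset G$ be the image of $\bbZ^J$. Call $p$ \textbf{good} if none of the groups $G/H_J$ has $p$-torsion. This includes $G$ itself, for $J=\varnothing$. All but finitely many primes are good.

\begin{proposition}\label{upper}
If $p$ is good, then $\cx(R)\le\ell$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be a strongly connected component of $\cG_p$ containing an edge. By Theorem \ref{matrix} and Lemma \ref{gaps}, it suffices to find a gap $(\Delta,t)$ such that $\mathcal K$ has spectral radius at most $p^{\dim U_t}$.

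\textbf{The face.} The vector $b$ does not decrease along edges, so it is constant on $\mathcal K$. The equation $b_i=\min(pb_i+d_i,B)$ forces $b_i=B$ or $b_i=d_i=0$. Hence there is a set $J$ such that $b$ equals $B$ on $J$ and $0$ elsewhere, and all labels in $\mathcal K$ are supported on $J$. We identify each state of $\mathcal K$ with its class $\gamma$.

Let $Z\subset G_\bbR$ be the image of the cube $[0,1]^J$. A closed walk of length $n\geq1$ at $\gamma$ gives $(p^n-1)\gamma=[D]$ with $D\in\{0,\dots,p^n-1\}^J$. So every state of $\mathcal K$ maps into $Z$, and the polytope
\[
P(\gamma)=\{\alpha\in[0,1]^J:[\alpha]=\gamma\text{ in }G_\bbR\}
\]
is nonempty.

Choose a new generator $\xi\in\cE_e$ whose walk has an inner state $\gamma_j$ in $\mathcal K$. Then $\xi^{(j)}$ has support $J$. For $\alpha\in P(\gamma_j)$, the nonnegative vector $(\alpha+\xi^{(j)})/p^{e-j}$ has class $\kappa$ and support $J$. Hence $J=J_\Delta$ for a face $\Delta$ of $Q$. If $\Delta$ were unbounded, $\cE_0$ would contain a nonzero vector supported on $J$. A minimal one would be dominated by $b$, and hence by $\xi$, which is impossible. So $\Delta$ is bounded.

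\textbf{The gap.} Since $\kappa$ lies in the real span of $H_J$, it has finite order in $G/H_J$. This order is prime to $p$. Modulo $H_J$ we have $\gamma_j\equiv p^{e-j}\kappa$, and following an edge of $\mathcal K$ multiplies the class by $p$. Therefore some state $\gamma$ of $\mathcal K$ is congruent to $\kappa$ modulo $H_J$. Write $\kappa-\gamma=[t]$ with $t\in\bbZ^J$. We check that $(\Delta,t)$ is a gap.

If $m\in M_\Delta$ and $v_J(m)\le t$, then $t-v(m)\in\bbN^J$ has class $\kappa-\gamma$. A minimal vector of that class below it is dominated by $b$. This is impossible since $(\gamma,b)$ is blocked, so \eqref{nolattice} holds.

For $\alpha\in P(\gamma)$, the vector $t+\alpha$ has class $\kappa$, so it equals $s(z)$ for some $z$, and $z\in U_t$. Hence $U_t$ is nonempty and $\dim P(\gamma)\le\dim U_t$.

Finally, since $\gamma\in\Gamma$, there are $\alpha'\in(0,1]^r$ and $y\in M_\bbR$ with $t+\alpha'=s(y)$. Then $s_I(y)>0$ and $v_J(y)\le t$. So $y-\varepsilon u_0\in V_t$ for small $\varepsilon>0$.

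\textbf{The count.} For an edge $\gamma'\to\gamma''$ of $\mathcal K$ with label $d$, we have in $G_\bbR$
\[
\gamma'=\frac1p\,\gamma''+\frac{p-1}{p}\left[\frac{d}{p-1}\right].
\]
So the smallest face of $Z$ containing $\gamma'$ contains both $\gamma''$ and $[d/(p-1)]$. By strong connectivity, all states of $\mathcal K$ lie in the relative interior of one face $\Phi$ of $Z$. The preimage of $\Phi$ in $[0,1]^J$ is a face $\Psi$ of the cube. Let $J'$ be its set of free coordinates. All labels of $\mathcal K$ lie in $(p-1)\Psi$, so they agree outside $J'$. Also $P(\gamma)$ meets the relative interior of $\Psi$, so
\[
\dim P(\gamma)=|J'|-\rk H_{J'}.
\]

Fix a state $\gamma''$. The label of an edge of $\mathcal K$ ending at $\gamma''$ satisfies $[d]\equiv-\gamma''\pmod{pG}$. The label determines the source of the edge, since $G$ has no $p$-torsion. As neither $G$ nor $G/H_{J'}$ has $p$-torsion, the map $\bbF_p^{J'}\to G/pG$ has rank equal to $\rk H_{J'}$. So at most $p^{\dim P(\gamma)}$ edges of $\mathcal K$ end at $\gamma''$. The spectral radius is at most the largest in-degree, which is at most $p^{\dim U_t}$.
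\end{proof}

For the lower bound we need a gap with an additional arithmetic property. Given a gap $(\Delta,t)$, put
\[
J_0=\{j\in J: v_j(z)<t_j\text{ for some }z\in U_t\},\qquad
L_0=\{u\in M_\bbR: v_i(u)=0\text{ for all }i\notin J_0\}.
\]
The affine span of $U_t$ is a translate of $L_0$, so $\dim U_t=\dim L_0$.

\begin{definition}
The gap $(\Delta,t)$ is \textbf{saturated} if every $u\in L_\Delta$ with $v_j(u)\in\bbZ$ for all $j\in J\setminus J_0$ lies in $M_\Delta+L_0$.
\end{definition}

\begin{proposition}\label{key}
If $\ell\ge0$, there is a saturated gap of dimension $\ell$.
\end{proposition}

The proof is at the end of this section. We first show how a saturated gap produces new generators.

\begin{proposition}\label{lower}
Suppose that $(\Delta,t)$ is a saturated gap of dimension $\ell$. There are constants $\varepsilon,K>0$ such that
\[
c_e\ge K^{-1}(\varepsilon p^{\ell})^{e-2}
\]
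for all large $p$ and all $e\ge2$.
\end{proposition}
\begin{proof}
In this proof, ``bounded'' means bounded independently of $p$ and $e$.

\textbf{Choices independent of $p$.} Fix a Euclidean norm on $M_\bbR$, a point $z_*\in\relint\Delta$ and a point $z\in\relint U_t$. Thus $v_j(z)<t_j$ for $j\in J_0$, and $v_j(z)=t_j$ for $j\in J\setminus J_0$. Let $M_0=M\cap L_0$, a lattice of rank $\ell$. Choose $\delta>0$ such that every nonzero vector of $M$ has norm greater than $6\delta$, and such that
\begin{equation}\label{delta}
\|x\|\le3\delta\quad\Longrightarrow\quad |v_i(x)|<1\text{ for all }i,\quad v_j(z+x)<t_j\text{ for all }j\in J_0.
\end{equation}
The open cone
\[
\{\theta\in M_\bbR: v_I(\theta)>0,\ v_{J\setminus J_0}(\theta)<0\}
\]
is nonempty, since it contains $y+\lambda u_0-z$ for $y\in V_t$ and small $\lambda>0$. So it contains a ball $\Theta$ large enough that $\Theta+M=M_\bbR$. We take $p$ so large that $\|\theta\|\le\delta p$ on $\Theta$.

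\textbf{Construction.} For $k\ge1$, put $W_k=p^kz+M_\Delta+L_0$. Then $pW_k\subset W_{k+1}$, and $v_i=-p^k$ on $W_k$ for $i\in I$. Call $k$ \emph{critical} if $(p^k-1)A_\Delta$ contains a point $a\in M$. In that case $(p^k-1)z-a$ lies in $L_\Delta$, and the forms $v_j$ with $j\in J\setminus J_0$ are integral on it. Saturation then gives $W_k\subset z+M+L_0$. Hence, for every $k$ and every $x\in W_k$, we can fix a coset $\Lambda_k(x)$ of $M_0$ such that
\[
\Lambda_k(x)\subset x+L_0,\qquad\text{and}\qquad \Lambda_k(x)\subset z+M\ \text{ if $k$ is critical}.
\]

Since $pz_*\in pz+L_\Delta$, there is an $x\in pz+M_\Delta$ at bounded distance from $pz_*$. Fix $z_1\in\Lambda_1(x)$, also at bounded distance from $pz_*$. For $2\le k\le e-1$, choose successively
\[
z_k\in\Lambda_k(pz_{k-1})\qquad\text{with}\qquad\|z_k-pz_{k-1}\|\le\delta p.
\]
Then $z_k\in W_k$. For large $p$ there are at least $\varepsilon p^\ell$ choices at each step, where $\varepsilon>0$ depends only on $M_0$ and $\delta$. For each of the resulting sequences, choose $\theta\in\Theta$ such that
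\[
u=pz_{e-1}+\theta\in M.
\]
For $1\le k\le e-1$ we then have
\begin{equation}\label{expansion}
\frac{u}{p^{e-k}}=z_k+l_k+\frac{\theta}{p^{e-k}},\qquad
l_k=\sum_{i=k+1}^{e-1}\frac{z_i-pz_{i-1}}{p^{i-k}}\in L_0,\qquad
\Bigl\|l_k+\frac{\theta}{p^{e-k}}\Bigr\|\le3\delta.
\end{equation}

If two sequences first differ at the index $k$, their $k$th terms differ by a nonzero element of $M_0$. By \eqref{expansion} they give different points $u$. So we have constructed at least $(\varepsilon p^\ell)^{e-2}$ points.

These points lie in $(p^e-1)Q$. Indeed, $v_i(u)=-p^e+v_i(\theta)>-p^e$ for $i\in I$. By \eqref{expansion} with $k=1$, the point $u/p^e$ is within $O(1/p)$ of $z_*$, uniformly in $e$. So $v_j(u)>-p^e$ for $j\in J$ once $p$ is large. As $v(u)$ is integral, $v(u)\ge(1-p^e)\one$.

\textbf{The points do not split.} Suppose that $u=b+p^{e-k}a$ with $1\le k\le e-1$, $a\in(p^k-1)Q\cap M$ and $b\in(p^{e-k}-1)Q\cap M$. Put $y=u/p^{e-k}$. Then $y-a=b/p^{e-k}$, so $s(y-a)>0$. For $i\in I$, \eqref{delta} and \eqref{expansion} give $v_i(y)<1-p^k$, and therefore
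\[
1-p^k\le v_i(a)<v_i(y)+1<2-p^k.
\]
Thus $v_i(a)=1-p^k$ for all $i\in I$. This says that $a\in(p^k-1)A_\Delta$, so $k$ is critical and $m=z_k-z-a$ lies in $M$. Moreover $v_I(m)=0$, so $m\in M_\Delta$. Now
\[
y-a-m=z+l_k+\frac{\theta}{p^{e-k}}.
\]
The left side lies in $Q+M_\Delta$. The right side lies in $V_t$: the inequalities for $I$ and $J\setminus J_0$ hold by the choice of $\Theta$, and those for $J_0$ hold by \eqref{delta}. This contradicts Lemma \ref{gaps}(1).

\textbf{Passing to minimal points.} Write $u=u'+n$ with $u'\in(p^e-1)Q\cap M$ minimal and $n\in C\cap M$. Since $u$ does not split, $u'$ is a new generator. For $i\in I$ we have
\[
v_i(n)\le v_i(u)+p^e-1<v_i(\theta),
\]
which is bounded. Because $C\cap L_\Delta=0$, this confines $n$ to a finite set independent of $p$ and $e$. If $K$ is the size of that set, each $u'$ arises from at most $K$ points $u$.
\end{proof}

\begin{theorem}\label{main}
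Let $R=\bbF_p[C\cap M]$. If $\ell=-\infty$, then $\cC(R)$ is finitely generated for every good prime $p$. Otherwise there is a constant $\beta$ such that
\[
\ell-\frac{\beta}{\log p}\le\cx(R)\le\ell
\]
for all large $p$. In both cases, $\lim_{p\to\infty}\cx(R)=\ell$.
\end{theorem}
\begin{proof}
Proposition \ref{upper} gives the first assertion and the upper bound. If $\ell\ge0$, Propositions \ref{key} and \ref{lower} give $\cx(R)\ge\ell+\log_p\varepsilon$ for all large $p$.
\end{proof}

It remains to prove Proposition \ref{key}. We will show that a gap which is not saturated forces some face containing $\Delta$ to be non-covering.

\begin{definition}
Let $J_0\subset\{1,\dots,r\}$. A face $\Delta$ of $Q$ is \textbf{$J_0$-bounded} if $J_0\subset J_\Delta$ and every $u\in L_\Delta$ with $v_i(u)\ge0$ for all $i\notin J_0$ has $v_i(u)=0$ for all $i\notin J_0$. For $J_0=\varnothing$ this means that $\Delta$ is bounded.
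\end{definition}

\begin{lemma}\label{maximal}
Let $\Delta$ be maximal among the $J_0$-bounded faces, and let $u\in M_\bbR$ satisfy $v_I(u)\ge0$. Then there is $u'\in u+L_\Delta$ with $v_i(u')\ge0$ for all $i\notin J_0$.
\end{lemma}
\begin{proof}
The cone $\{v_I\ge0\}/L_\Delta$ is pointed, so we may assume that $u$ spans one of its extreme rays. Put $I'=\{i\in I: v_i(u)=0\}$. Then $I'\ne I$ and $\{v_{I'}=0\}=L_\Delta+\bbR u$.

For $z\in\relint\Delta$ and small $\varepsilon>0$, the vector $s(z+\varepsilon u)$ is nonnegative and vanishes exactly on $I'$. So there is a face $\Delta'\supsetneq\Delta$ with $L_{\Delta'}=L_\Delta+\bbR u$. By maximality, $\Delta'$ is not $J_0$-bounded. Hence there is $w\in\mu u+L_\Delta$, for some $\mu\in\bbR$, such that the numbers $v_i(w)$ with $i\notin J_0$ are nonnegative and not all zero. We have $\mu\ne0$ because $\Delta$ is $J_0$-bounded. Evaluating $v_i$ for some $i\in I\setminus I'$ shows that $\mu>0$. Take $u'=w/\mu$.
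\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(\Delta,t)$ be a gap of dimension $\ell$, with $J_0$ and $L_0$ as above. Suppose that it is not saturated. Choose $l\in L_\Delta\setminus(M_\Delta+L_0)$ with $v_i(l)\in\bbZ$ for all $i\notin J_0$.

The face $\Delta$ is $J_0$-bounded. To see this, let $u\in L_\Delta$ satisfy $v_i(u)\ge0$ for all $i\notin J_0$, and let $z\in\relint U_t$. Then $z-\varepsilon u\in U_t$ for small $\varepsilon>0$, so $u\in L_0$.

Choose a maximal $J_0$-bounded face $\Delta^*\supset\Delta$, and write $I^*=I_{\Delta^*}$. We have $C\cap L_{\Delta^*}\subset C\cap L_0\subset C\cap L_\Delta=0$, so $\Delta^*$ is bounded.

Let $x\in\Delta^*$. Then $v_i(-x)=1$ for all $i\in I^*$, so $v_{I^*}(-x-\varepsilon u_0)\ge0$ for small $\varepsilon>0$. By Lemma \ref{maximal}, there is $x_0\in x+L_{\Delta^*}=A_{\Delta^*}$ with $v_i(-x_0-\varepsilon u_0)\ge0$ for all $i\notin J_0$. In particular,
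\[
s_i(x_0)<1\qquad\text{for all }i\notin J_0.
\]

We claim that the point $x_0+l$ of $A_{\Delta^*}$ is not in $\Delta^*+M_{\Delta^*}$. Suppose that $x_0+l-m\in\Delta^*$ with $m\in M_{\Delta^*}$. For $i\notin J_0$, the integer $v_i(l-m)$ is at least $-s_i(x_0)>-1$, so it is nonnegative. Since $\Delta^*$ is $J_0$-bounded, $l-m\in L_0$. Then $m\in M\cap L_\Delta=M_\Delta$, and $l\in M_\Delta+L_0$. This contradicts the choice of $l$.

So $\Delta^*$ is not covering. By Lemma \ref{gaps}(3), there is a gap $(\Delta^*,t^*)$ such that $V_{t^*}$ meets $A_{\Delta^*}$. For this gap the space $L_0$ is all of $L_{\Delta^*}$, so the gap is saturated. Its dimension is $\dim\Delta^*\ge\dim\Delta\ge\ell$, and hence equals $\ell$.
\end{proof}

\section{Frobenius complexity and the anticanonical spread}

We end by comparing the two sides of \eqref{pageformula}. Theorem \ref{main}, Proposition \ref{spread} and Lemma \ref{gaps}(3) give the following criterion.

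\begin{corollary}\label{criterion}
We have $\lim_{p\to\infty}\cx(R)=\spr(R)-1$ if and only if some bounded face of $Q$ of largest dimension is not covering. Otherwise $\cx(R)\le\spr(R)-2$ for all large $p$.
\end{corollary}

The next theorem gives a sufficient condition that can be read from the facet normals.

\begin{theorem}\label{terminal}
Suppose that $R$ is not $\bbQ$-Gorenstein, and that the only points of $\Hom(M,\bbZ)$ in $\conv(0,v_1,\dots,v_r)$ are $0,v_1,\dots,v_r$. Then
\[
\lim_{p\to\infty}\cx(R)=\spr(R)-1.
\]
\end{theorem}
\begin{proof}
Let $\Delta$ be a bounded face of largest dimension. By Proposition \ref{spread}, $L_\Delta\ne0$. Since $C\cap L_\Delta=0$, the nonzero restrictions $v_j|_{L_\Delta}$ satisfy a nontrivial linear relation with nonnegative coefficients. Choose one with minimal support $D\subset J$. Then $|D|\ge2$, and up to scaling it is the only linear relation among the $v_j|_{L_\Delta}$ with $j\in D$. Scale its coefficients to be positive integers $\lambda_j$ with greatest common divisor $1$, and put
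\[
\nu=\sum_{j\in D}\lambda_jv_j\in\Hom(M,\bbZ).
\]

The form $\nu$ vanishes on $L_\Delta$ and is nonnegative on $C$. By Lemma \ref{maximal} with $J_0=\varnothing$, it is nonnegative on $\{v_I\ge0\}$. By Farkas' lemma, $\nu=\sum_{i\in I}\mu_iv_i$ with all $\mu_i\ge0$. Now $\nu\ne0$, because $\nu(u_0)>0$. Also $\nu$ is none of the $v_i$, because $|D|\ge2$ and the $v_i$ span distinct extreme rays of the dual cone. The hypothesis therefore gives $\mu:=\sum\mu_i>1$.

Choose $t\in\bbZ^D$ with $\sum\lambda_jt_j=-1$. The image $v_D(A_\Delta)$ is the whole hyperplane $\{\xi\in\bbR^D:\sum\lambda_j\xi_j=-\mu\}$. Since $-\mu<-1$, there is $z\in A_\Delta$ with $v_D(z)<t$. If $z-m\in\Delta$ for some $m\in M_\Delta$, then $v_D(m)\le v_D(z)+\one<t+\one$. This gives $v_D(m)\le t$ and $0=\nu(m)\le-1$, which is absurd. So $\Delta$ is not covering, and Corollary \ref{criterion} applies.
\end{proof}

A full-dimensional lattice polytope $P\subset\bbR^n$ is \textbf{compressed} if it has lattice width one with respect to each of its facets. Its Ehrhart ring is the toric ring of the cone over $P\times\{1\}$, with $M=\bbZ^{n+1}$.

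\begin{corollary}\label{compressed}
Formula \eqref{pageformula} holds for the Ehrhart ring of a compressed polytope, provided that ring is not $\bbQ$-Gorenstein.
\end{corollary}
\begin{proof}
Evaluating linear forms at the vertices of $P\times\{1\}$ is an injective linear map. It sends $\Hom(M,\bbZ)$ to integer vectors, and it sends $0,v_1,\dots,v_r$ to $0/1$ vectors. An integer vector in the convex hull of a set of $0/1$ vectors belongs to that set. Now apply Theorem \ref{terminal}.
\end{proof}

\begin{remark}
Hibi rings are the Ehrhart rings of order polytopes, which are compressed. For a Hibi ring, a solution of $s(u)=0$ forces all maximal chains of the poset to have the same length, and then the ring is Gorenstein \cite{Hibi}. So Corollary \ref{compressed} contains the limit formulas of \cite{Page} and \cite{Miy}. It also applies to stable set polytopes of perfect graphs, which are compressed by the facet description in \cite{Chv}.
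\end{remark}

To see how \eqref{pageformula} can fail, we evaluate the limit for toric rings defined by one linear equation. Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be positive integers with $m,n\ge2$, any $m+n-1$ of which have greatest common divisor $1$. Let $R$ be the degree zero part of $\bbF_p[x_1,\dots,x_m,y_1,\dots,y_n]$, where $\deg x_j=a_j$ and $\deg y_i=-b_i$. The forms $v_i$ are the $m+n$ coordinates, and the degree identifies $G$ with $\bbZ$. We assume that $\kappa=\sum a_j-\sum b_i$ is positive. The case $\kappa<0$ is symmetric, and $R$ is Gorenstein if $\kappa=0$.

For nonempty $J\subset\{1,\dots,m\}$, let $f_J$ be the largest element of $\sum_{j\in J}\bbZ a_j$ that is not in $\sum_{j\in J}\bbN a_j$, and put $g_J=f_J+\sum_{j\in J}a_j$. The connection between $g_J$ and lattice coverings by simplices is due to Kannan \cite{Kan}.

\begin{proposition}\label{rankone}
For these rings, $\spr(R)=m$ and
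\[
\lim_{p\to\infty}\cx(R)=
\begin{cases}
\max\{|J|-1: g_J>\kappa\} & \text{if } g_J>\kappa\text{ for some }J,\\
0 & \text{if not, but } g_J=\kappa\text{ for some }J\ne\{1,\dots,m\},\\
-\infty & \text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
The map $s$ identifies $Q$ with the nonnegative real vectors of degree $\kappa$. So the bounded faces are the simplices with $\varnothing\ne J\subset\{1,\dots,m\}$, of dimension $|J|-1$.

Condition \eqref{nolattice} says that $[t]\notin\sum_{j\in J}\bbN a_j$. Put $h=[t]+\sum_{j\in J}a_j$. Its largest possible value is $g_J$. The set $s(U_t)$ consists of the vectors $\xi\in\bbR^J$ of degree $\kappa$ with $\xi_J\le t+\one$. If $h<\kappa$, it is empty. If $h>\kappa$, it has dimension $|J|-1$ and $V_t\ne\varnothing$. If $h=\kappa$, it is a point, and $V_t\ne\varnothing$ exactly when some variable outside $J$ has positive degree. Now apply Lemma \ref{gaps}(2) and Theorem \ref{main}.
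\end{proof}

\begin{example}\label{segver}
Take all $a_j=n$ and all $b_i=1$. Then $R$ is the homogeneous coordinate ring of $\mathbb P^{m-1}\times\mathbb P^{n-1}$ embedded by $\mathcal O(1,n)$. It is not $\bbQ$-Gorenstein, and $\spr(R)-1=m-1$. Here $\kappa=n(m-1)$ and $g_J=n(|J|-1)$, so the limit is $-\infty$. For $m=n=2$ this is a counterexample to \eqref{pageformula} of dimension three.

In fact $\cC(R)$ is generated in degree one for every $p$. Let $e\ge2$. In an element of $\cE_e$, the total exponent of the $y_i$ is divisible by $n$, so it is zero if the element is minimal. A minimal element is thus a vector $\alpha\in\bbN^m$ with coordinate sum $|\alpha|=(p^e-1)(m-1)$. The rest is a digit computation as in \cite{KSSZ,EY18}. Let $d$ be the vector of last digits of $\alpha$. Then $|d|\equiv(p-1)(m-1)\pmod p$ and $|d|\le m(p-1)<(p-1)(m-1)+p$. Hence $|d|\le(p-1)(m-1)$. So there is $\alpha'$ with $d\le\alpha'\le\alpha$, $\alpha'\equiv\alpha\pmod p$ and $|\alpha'|=(p-1)(m-1)$. This shows that $\alpha$ splits at $1$.
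\end{example}

\begin{example}\label{allvalues}
Let $k,q\ge1$. Take $b=(1,1)$, and let $a$ consist of $k$ entries equal to $2$, one entry equal to $4$, and $q$ entries equal to $4k+2$. If $J$ contains one of the first $k$ indices, then $f_J=-2$. So $g_J\le\kappa$, with equality only for $J=\{1,\dots,m\}$. If $J$ consists of the other $q+1$ indices, then $f_J=4k-2$ and $g_J=\kappa+2k$. Therefore
\[
\lim_{p\to\infty}\cx(R)=q,\qquad\text{while}\qquad \spr(R)-1=q+k.
\]
\end{example}

\begin{example}
Take $a=(2,2,4,6)$ and $b=(1,1)$, so that $\kappa=12$. Then $g_J\le\kappa$ for all $J$, and every bounded face is covering. However, $g_{\{3,4\}}=12$, so the limit is $0$. Thus the gap sets of covering faces cannot be left out of the Main Theorem.
\end{example}

Our arguments use the monomial structure throughout, and they leave open the following case of the question of Enescu and Yao.

\begin{question}
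Let $R$ be a normal graded algebra of finite type over $\bbQ$ whose anticanonical algebra is finitely generated and whose reductions modulo $p$ are strongly $F$-regular for all large $p$. Do the Frobenius complexities of these reductions tend to an element of $\bbN\cup\{-\infty\}$?
\end{question}

\end{document}
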